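# A SUM RULE FOR THE LOCALIZATION LENGTH IN ONE-DIMENSIONAL LATTICES WITH CORRELATED DISORDER

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Correlated disorder can open windows of transport in a one-dimensional lattice. This work determines how wide and how transparent such windows can be, for bounded diagonal and off-diagonal disorder of any strength and with any stationary correlations.

The first part proves a sum rule. The geometric mean of the localization length over the band is at most $2/\sigma^2$, where $\sigma^2$ is the mean square error of the best prediction of a site from all preceding sites. Over a fraction $w$ of the band the bound is $\frac12(2/\sigma)^{2/w}$. Both bounds hold in finite chains too.

The second part shows that generalized N-mers approach these limits, so the constant $2$ and the exponent $2/w$ are optimal. For disorder with a fixed set of levels, such as that produced by frozen atoms, correlations can raise the localization length throughout an interval only to $e^{O(1/w)}/\sigma^2$. This order is also attained.

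## 1 INTRODUCTION

### *Overview*

Interference makes a disordered chain an insulator, but it can also cancel the backscattering at selected energies. The random dimer model [1] is the best known example. Major [2] considered generalized N-mers, which are random sequences of arbitrary fixed blocks. He showed that an extended state appears when the transfer matrices of the blocks commute at an energy inside their bands. Around such an energy a finite lattice is transparent, and he proposed to use these windows as energy filters for ultracold atoms.

That criterion finds the centers of the windows in a given block model. I will determine the best filter that *any* correlations can produce.

### *Known results*

For random blocks and block factors, localization is known away from finitely many energies [3], and transport near those energies has been analyzed in [4]. Recently Zhao and Li [5] obtained $\lambda\sim|E|^{-2r-2}$ with recursive blocks of $4\cdot2^r$ cells and bounded the effect of ordering errors near that resonance.

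For general correlations the standard tool is the formula of Izrailev and Krokhin [6],

$$\lambda^{-1}\approx\frac{S(2k)}{8\sin^2k},$$

where $S$ is the power spectrum of the on-site energies. The Szegő–Kolmogorov theorem identifies the geometric mean of $S$ with the linear prediction error, which suggests a sum rule. However, the formula gives only the lowest order in the disorder strength, and that order is suppressed in a window.

Beyond perturbation theory, the closest result is Kotani's theorem [7]: if the disorder is not determined by its past, then $\lambda<\infty$ at almost every energy. It gives no bound on $\lambda$. Quantitative estimates such as [8] require further input, for example strong coupling or control of the density of states. Ledrappier [9] bounded Lyapunov exponents by an entropy at fixed energy. A related logarithmic integral occurs in the entropy of the Toda chain [10], where all coefficients are continuously distributed. To my knowledge, the sharp quantitative form of Kotani's theorem given below is new.

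Section 2 states and derives the sum rule. Section 3 applies it to frozen particles and constructs the extremal N-mers. Three technical calculations are placed in the appendices.

## 2 SUM RULE FOR ARBITRARY CORRELATIONS

### *2.1 The model*

Signs and phases of the tunnelings can be gauged away in a chain, so the Schrödinger equation is

$$E\psi_n=\epsilon_n\psi_n+t_n\psi_{n+1}+t_{n-1}\psi_{n-1}.\tag{1}$$

I assume that $(\epsilon_n,t_n)_{n\in\mathbb Z}$ is stationary, ergodic and bounded, with $t_n\ge t_{\min}>0$. Generalized N-mers belong to this class once the origin is chosen at random. The energy unit is chosen so that

$$|\epsilon_n|+t_n^2\le1.\tag{2}$$

This is always possible. For example, if $t_n=1$ and $|\epsilon_n|\le V$, one divides the Hamiltonian by $(V+\sqrt{V^2+4})/2$.

Since $2t_n|\psi_n\psi_{n+1}|\le t_n^2|\psi_n|^2+|\psi_{n+1}|^2$, condition (2) places the spectrum in $[-2,2]$. I call this interval the band and write $E=2\cos k$ with $0<k<\pi$.

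Keep the sites $1,\dots,L$ and replace the others by ideal leads with $\epsilon_n=0$, $t_n=1$. Let $\mathcal T_L$ be the transmission probability, let $\langle\cdot\rangle$ denote the disorder average, and define

$$\lambda_L^{-1}=\frac{\langle-\ln\mathcal T_L\rangle}{2L}.$$

In the plane-wave basis, the norm of the transfer matrix lies between $\mathcal T_L^{-1/2}$ and $2\mathcal T_L^{-1/2}$. The change to that basis has condition number at most $2/\sin k$. Hence

$$\lambda_L^{-1}\to\lambda^{-1},\qquad 0\le\lambda_L^{-1}\le C+\ln(2/\sin k),\tag{3}$$

where $\lambda$ is the localization length, the inverse of the Lyapunov exponent. Throughout, $C$ and $c$ denote positive constants.

Arrange the parameters in one sequence, $x_{2n-1}=\epsilon_n$ and $x_{2n}=t_n^2$. Let $\langle\cdot\rangle_j$ be the average conditioned on all $x_i$ with $i\le j$, and put $\Delta_jX=\langle X\rangle_j-\langle X\rangle_{j-1}$. Given all $x_i$ with $i<j$, draw an independent copy $x_j'$ of $x_j$ and set $d_j=(x_j-x_j')/2$. The prediction error per site is

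$$\sigma^2=\langle(\Delta_1x_1)^2\rangle+\langle(\Delta_2x_2)^2\rangle=2\langle d_1^2\rangle+2\langle d_2^2\rangle.\tag{4}$$

For uncorrelated diagonal disorder it is the variance of $\epsilon_n$. It vanishes only when the past determines the future.

Finally, a *window* is a measurable set $W\subset(0,\pi)$ of relative width $w=|W|/\pi>0$. The geometric mean over it is

$$[g]_W=\exp\Big(\frac1{|W|}\int_W\ln g\,dk\Big).$$

### *2.2 Main result*

**SUM RULE.** *For every chain defined above and every window,*

$$[\lambda^{-1}]_W\ \ge\ \langle|d_1|^{2/w}\rangle+\langle|d_2|^{2/w}\rangle.\tag{5}$$

*In particular, if $\sigma>0$, then*

$$[\lambda]_W\le\frac12\Big(\frac2\sigma\Big)^{2/w},\qquad [\lambda]_{(0,\pi)}\le\frac2{\sigma^2}.\tag{6}$$

*The same inequalities hold for $\lambda_L$, for every $L\geq 1$.*

Inequality (6) follows from (4), (5) and the convexity of $y\mapsto y^{1/w}$. It shows that $\ln\lambda$ is integrable, which contains Kotani's theorem.

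Now apply (6) to the set where $\lambda\ge L$, or to the set where $\lambda_L\ge L$. The total width of all windows of transport in a lattice of $L$ sites obeys

$$w\le\frac{\ln(4/\sigma^2)}{\ln 2L}.\tag{7}$$

The next three subsections prove (5).

### *2.3 Reflection amplitudes*

Put $E=z+1/z$ and take the solution equal to $z^n$ in the right lead. Define $u_n=\epsilon_n+t_n\psi_{n+1}/\psi_n$ and $M_n=1/(E-u_n)$. Equation (1) becomes

$$u_n=\epsilon_n+t_n^2M_{n+1},\qquad u_{L+1}=z.\tag{8}$$

Introduce

$$f_n=K_z(u_n),\qquad K_z(u)=\frac{u-z}{1-zu}.$$

Substitution gives

$$K_z(M_n)=z^2f_n,\qquad M_n=\frac{z+z^2f_n}{1+z^3f_n}.\tag{9}$$

**REAL ENERGIES.** Let $z=e^{ik}$. In the left lead $\psi_n\propto z^n+rz^{-n}$. From $M_1=\psi_1/\psi_0$ we get $r=z^3f_1$, so

$$\mathcal T_L=1-|f_1|^2.$$

Each step of (8) is a Möbius automorphism of the upper half-plane, and $K_z$ maps that half-plane onto the unit disc. Therefore $f_1=\phi(f_n)$, where $\phi$ is an automorphism of the disc that depends only on the energy and the sites $1,\dots,n-1$.

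**COMPLEX ENERGIES.** Each $f_n$ is analytic and bounded by one for $|z|<1$. This follows by induction from $f_{L+1}=0$.

Indeed, the set $\mathcal D_z=\{u:|K_z(u)|\le1\}$ is a closed disc containing $0$ and $\pm1$. If $|f_{n+1}|\le1$, then $M_{n+1}\in\mathcal D_z$ by (9). By (2), $u_n$ is a convex combination of $M_{n+1}$, $\pm1$ and $0$. Hence $u_n\in\mathcal D_z$, which completes the step.

Being rational and bounded, $f_n$ is continuous on the closed disc. Its Taylor coefficients are real. Since $M_{n+1}=z+O(z^2)$,

$$f_n(z)=\epsilon_n+(t_n^2+\epsilon_n^2-1)\,z+O(z^2).\tag{10}$$

### *2.4 Logarithm of the transmission as a sum of squares*

I use a known embedding of the hyperbolic disc in Hilbert space [11],

$$\Phi(f)=\Big(f,\frac{f^2}{\sqrt2},\frac{f^3}{\sqrt3},\dots\Big),\qquad\|\Phi(f)\|^2=-\ln(1-|f|^2).$$

Such embeddings have been combined with martingales before, to bound the speed of random walks on groups [12].

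For a real signed measure $\mu$ with compact support in the open disc,

$$\Big\|\int\Phi\,d\mu\Big\|^2=-\iint\ln|1-f\bar g|\,d\mu(f)\,d\mu(g).\tag{11}$$

Every automorphism $\phi$ of the disc satisfies

$$|1-\phi(f)\overline{\phi(g)}|^2=|\phi'(f)|\,|\phi'(g)|\,|1-f\bar g|^2.$$

It therefore changes the kernel in (11) by terms that each depend on one variable only. If $\mu$ has total mass zero, (11) is invariant under $\phi$.

Fix $k$, take $1\le j\le2L$, and let $n=\lceil j/2\rceil$. Choose for $\mu$ the conditional law of $f_n$ after $x_j$ is revealed, minus its conditional law just before. The automorphism taking $f_n$ to $f_1$ is already known at both stages. Thus

$$\|\Delta_j\Phi(f_1)\|=\|\Delta_j\Phi(f_n)\|.$$

The martingale differences $\Delta_j\Phi(f_1)$ are orthogonal, and $\|\Phi(f_1)\|^2=-\ln\mathcal T_L$. We obtain the exact identity

$$\langle-\ln\mathcal T_L\rangle=\big\langle\|\langle\Phi(f_1)\rangle_0\|^2\big\rangle+\sum_{j=1}^{2L}\sum_{m=1}^\infty\frac1m\Big\langle\big|\Delta_j\big(f_{\lceil j/2\rceil}^{\,m}\big)\big|^2\Big\rangle.\tag{12}$$

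It includes all orders of multiple scattering, and every term is nonnegative.

### *2.5 Average over the window*

Let $F_j(z;x)$ be the average of $f_{\lceil j/2\rceil}(z)$ conditioned on all $x_i$ with $i<j$ and on $x_j=x$. Set

$$G_j(z)=\tfrac12\big(F_j(z;x_j)-F_j(z;x_j')\big).$$

A variance is half the mean square difference of two independent copies. Keeping only the terms with $m=1$ in (12) therefore gives

$$\lambda_L^{-1}\ge\frac1L\sum_{j=1}^{2L}\big\langle|G_j(e^{ik})|^2\big\rangle.\tag{13}$$

The function $G_j$ is analytic in the disc, continuous on its closure and bounded by one. Its modulus on the circle is even in $k$. By (10), $G_j=d_j+O(z)$ for odd $j$. For even $j$ both copies share the same $\epsilon_n$, so $G_j=d_jz+O(z^2)$. In either case Jensen's formula yields

$$\ln|d_j|\le\frac1\pi\int_0^\pi\ln|G_j|\,dk\le\frac1\pi\int_W\ln|G_j|\,dk.$$

Equivalently,

$$\big[|G_j|^2\big]_W\ge|d_j|^{2/w}.\tag{14}$$

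The geometric mean is superadditive. To see this, let $g=\int g_\alpha\,d\alpha$ be bounded, with $g_\alpha\ge0$. For $\varepsilon>0$, the arithmetic–geometric mean inequality gives

$$\frac{[g_\alpha]_W}{[g+\varepsilon]_W}\le\frac1{|W|}\int_W\frac{g_\alpha}{g+\varepsilon}\,dk.$$

Integrating over $\alpha$ and letting $\varepsilon\to0$, we get $[g]_W\ge\int[g_\alpha]_W\,d\alpha$.

Apply this to the sum and the disorder average in (13). With (14) and stationarity, it proves (5) for $\lambda_L$. By (3), the functions $\ln\lambda_L^{-1}$ have a common integrable upper bound. Fatou's lemma then gives $[\lambda^{-1}]_W\ge\limsup_L[\lambda_L^{-1}]_W$, which completes the proof.

## 3 EXAMPLES

### *3.1 Frozen particles*

Suppose that $\epsilon_n$ and $t_n$ take finitely many values and that $\sigma>0$. Let $\delta$ be the smallest gap between two values of $\epsilon_n$ or two values of $t_n^2$. Each $|d_j|$ is then zero or at least $\delta/2$, so (5) gives

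$$[\lambda]_W\le\frac2{\sigma^2}\Big(\frac2\delta\Big)^{2/w-2}.$$

This is linear in $\sigma^{-2}$ for every window. For intervals, the factor that diverges at weak disorder can be removed. Put

$$D=(\max\epsilon-\min\epsilon)+2(\max t-\min t).$$

**BOUND FOR DISCRETE DISORDER.** *For every interval $W$,*

$$\frac1{|W|}\int_W\frac{dk}{\lambda}\ \ge\ \frac{\sigma^2}4\Big(\frac{2^{13}D}{\delta}\Big)^{-8/w}.\tag{15}$$

Appendix B shows that the mean of $|G_j|^2$ over $W$ is at least $\frac12d_j^2(2^{13}D/\delta)^{-8/w}$. Inserting this in (13) and using (4) proves (15) for $\lambda_L$. The limit $L\to\infty$ follows from (3) by dominated convergence.

For binary on-site disorder $D=\delta$. Every interval then contains energies with $\lambda\le e^{C/w}/\sigma^2$, whatever the correlations and the interaction strength. Qualitative obstructions for finitely valued sequences were found by Kotani and, for power spectra, by Borichev, Sodin and Weiss [13].

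### *3.2 Generalized N-mers with prescribed transmission*

The remaining examples show that the bounds are sharp. They use the tunneling of the empty lattice as the energy unit, and I will account for the rescaling to (2) where it matters. Two ingredients are needed.

**THE BLOCK.** For every real polynomial $P$ with $P(0)\ne0$ there is a block of $N\le(\deg P+5)/2$ sites, with unit tunnelings at its edges, such that

$$\mathcal T=\frac1{1+|P(e^{ik})|^2},\qquad\epsilon_1^2=\frac{P(0)^2}{[1+|P|^2]_{(0,\pi)}}.\tag{16}$$

If $|P|\le\eta\le1$ on the unit circle, then $|\epsilon_n|+|t_n-1|\le C\sqrt\eta$, independently of the degree. This is a lattice version of classical filter synthesis [14], and it is derived in Appendix A.

**THE CHAIN.** At each step, append independently either a given block, with probability $p$, or one empty site. The number of blocks per site is $\nu=(N+1/p-1)^{-1}$.

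Even a predictor who knows where each step begins cannot foresee its outcome. Extra knowledge only lowers the prediction error, so

$$\sigma^2\ge\nu(1-p)\,\epsilon_1^2.\tag{17}$$

Let $\rho=\sqrt{1-\mathcal T}$ be the reflection modulus of one block. Appendix C shows that, for $\rho\le\frac12$ and $2p\le\sin k$,

$$\frac2\lambda=\nu\rho^2\Big(1+O\big(\rho+\min\{1,\,p/|\sin2k|\}\big)\Big),\tag{18}$$

with an absolute constant in the error term.

Zeros of $P$ on the unit circle give extended states of the commuting type found in [2]. Their positions and multiplicities can thus be prescribed freely.

### *3.3 The constant is optimal*

Take a real polynomial $Q$ without zeros in the closed unit disc. Set $P=\eta Q$ and $p=\eta$, and let $\eta\to0$.

Condition (2) is restored by dividing the Hamiltonian by $s=1+O(\sqrt\eta)$. This changes $\sigma^2$ by a factor $1+o(1)$ and replaces $k$ by $k'$, where $\cos k=s\cos k'$.

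Where $|\sin2k'|\ge\eta^{1/8}$, we have $k-k'\to0$ and $|\sin2k|\ge\frac12\eta^{1/8}$ for small $\eta$. There (18) gives, uniformly,

$$\frac2{\lambda\nu\eta^2}=|Q|^2(1+o(1)).$$

The remaining set has measure $O(\eta^{1/8})$. On it the left side is at most $C\eta^{-3}$, because $\lambda^{-1}$ is bounded and $\nu\sim\eta$. Its contribution to the logarithmic integral is therefore at most $o(1)$. Using also (16) and (17), we find

$$[\lambda]_{(0,\pi)}\ge\frac{2-o(1)}{\nu\eta^2Q(0)^2},\qquad\sigma^2\ge(1-o(1))\,\nu\eta^2Q(0)^2.$$

The sum rule forces both to be asymptotic equalities. Hence

$$\sigma^2[\lambda]_{(0,\pi)}\to2,\qquad\sigma^2\lambda\to\frac{2Q(0)^2}{|Q(e^{ik})|^2}\quad(k\ne\pi/2).\tag{19}$$

By the Weierstrass and Fejér–Riesz theorems, every positive continuous function on $[0,\pi]$ is a uniform limit of such $|Q|^2$. So *every* positive continuous profile of $\sigma^2\lambda$ with geometric mean $2$ is a limit of generalized N-mer profiles, at all $k\neq\pi/2$ inside the band.

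### *3.4 The exponent is optimal*

Fix a closed interval $W\subset(0,\pi)$ and $\theta>0$. The same two theorems give a real polynomial $Q$, without zeros in the closed disc, such that

$$|Q|\le1\text{ on the circle},\qquad|Q|\le e^{-1}\text{ on }W,\qquad\ln|Q(0)|\ge-w-\theta/2.$$

Take $P=\eta Q^m$, with $\eta$ and $p$ small and fixed. The block has $N=O(m)$ sites. Equations (16)–(18) give

$$\lambda\ge c\,e^{2m}\text{ on }W,\qquad\sigma^2\ge\frac cm\,e^{-2m(w+\theta/2)}.$$

The localization length is thus exponentially large in the block length on a whole interval. For large $m$,

$$\lambda\ge\sigma^{-2/(w+\theta)}\quad\text{throughout }W,\tag{20}$$

and $\sigma\to0$ by (6).

Rescaling to (2) changes $w$ by $O(\sqrt\eta)$ and $\sigma$ by a bounded factor, uniformly in $m$. Since $\eta$ and $\theta$ are arbitrarily small, the exponent $2/w$ in (6) is optimal.

### *3.5 The order $e^{C/w}$ is attained*

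I adapt the counting argument of Borwein and Erdélyi [15]. Let $W\subset[\pi/4,3\pi/4]$ be a short interval, parametrized by $k=k_0+\pi wy/2$ with $|y|\le1$. Put

$$m=\lfloor1/(300w)\rfloor,\qquad N=\lfloor m/(\pi w)\rfloor\ge95m^2-1.$$

For a word $b\in\{0,1\}^N$, expand

$$\sum_{n=1}^Nb_ne^{2ikn}=\sum_{j\ge0}c_jy^j,\qquad|c_j|\le Nm^j/j!.$$

The terms with $j\ge6m$ sum to at most $2N2^{-6m}$ in modulus. Classify each of the first $6m$ coefficients by a square grid of spacing $e^{-2m}$. For small $w$, the number of classes is at most

$$(2Ne^{3m}+1)^{12m}\le e^{48m^2}<2^N.$$

Two different words therefore share a class. Take their difference and delete its leading zeros. This gives a word with $b_n\in\{0,\pm1\}$ and $b_1\ne0$ such that, on $W$,

$$\Big|\sum_nb_ne^{2ikn}\Big|\le6\sqrt2\,me^{-2m}+4N2^{-6m}\le e^{-m}.$$

Use the block $\epsilon_n=Vb_n$, $t_n=1$, with $p=1/4$. Expanding the transfer matrix of this fixed block in $V$ gives

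$$\rho=\frac{V}{2\sin k}\Big|\sum_nb_ne^{2ikn}\Big|+O(V^2).$$

For sufficiently small $V$, (17) and (18) yield $\sigma^2\lambda\ge c\,e^{2m}$ throughout $W$. Here $D/\delta\le2$, so the exponential dependence on $1/w$ in (15) is necessary already for three levels.

## 4 CONCLUSIONS AND OUTLOOK

For bounded stationary disorder, the band average of $\ln\lambda$ is limited by the prediction error alone. Correlations can redistribute the localization length within this limit, and generalized N-mers with two building blocks approach any continuous profile that saturates it.

There is also a practical difference between discrete and continuously tunable disorder. With a fixed set of levels, the localization length attainable throughout a fixed interval grows only as $\sigma^{-2}$. With freely tunable energies and tunnelings it can grow almost as $\sigma^{-2/w}$.

The bounds concern averages over energy and give no information when $\sigma=0$. The numerical constants in (15) are not optimized. The proof uses the geometry of a single channel, so stripes and the two-dimensional random flux models of [2] require another argument.

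## APPENDIX A: CONSTRUCTION OF THE BLOCK

By the Fejér–Riesz theorem there is a real polynomial $a$ with $|a|^2=1+|P|^2$ on the circle, $\deg a\le\deg P$, $a(0)>0$, and no zeros in the closed disc. Put $f=P/a$. Then $|f|<1$ on the closed disc, and $q=a+z^3P$ has no zeros there.

Define $M$ from $f$ by (9). On the circle,

$$\operatorname{Im}M=\frac{(1-|f|^2)\sin k}{|1+z^3f|^2}=\frac{\sin k}{|q|^2}.$$

As a function of $E$, $M$ is analytic off $[-2,2]$, is continuous up to both sides of the cut, and behaves as $1/E$ at infinity. Cauchy's formula gives $M=\int d\mu(x)/(E-x)$ with the probability measure

$$d\mu=|q|^{-2}d\mu_0,\qquad d\mu_0=\pi^{-1}\sin k\,dx,\qquad x=2\cos k.$$

Let $\epsilon_n,t_n$ be the recurrence coefficients of its orthonormal polynomials,

$$xp_{n-1}=t_np_n+\epsilon_np_{n-1}+t_{n-1}p_{n-2}.$$

The Bernstein–Szegő formula ([16], Theorem 2.6) states that, for a weight of this form,

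$$p_n=\operatorname{Im}\big(z^{n+1}\overline{q(z)}\big)/\sin k\qquad\text{whenever }2n+2>\deg q.$$

These polynomials obey the recurrence of the empty lattice. With $N=\lfloor(\deg P+5)/2\rfloor$, we get $t_n=1$ for $n\ge N$ and $\epsilon_n=0$ for $n>N$.

The continued fraction of $M$ is (8), so this block has $f_1=f$. Then (16) follows from $\mathcal T=1-|f|^2$, $\epsilon_1=f(0)$ and $a(0)^2=[|a|^2]_{(0,\pi)}$.

If $|P|\le\eta$ on the circle, then $e^{-\eta}\le|q|\le e^\eta$ there. The monic orthogonal polynomial $\pi_n$ has the least norm among monic polynomials of degree $n$, and for $\mu_0$ this least norm is one. Hence

$$e^{-2\eta}\le\|\pi_n\|_\mu^2=t_1^2\cdots t_n^2\le e^{2\eta}.$$

In the orthonormal basis of $\mu_0$, the two leading coefficients of $\pi_n$ are $1$ and $-(\epsilon_1+\dots+\epsilon_n)$. Thus

$$1+(\epsilon_1+\dots+\epsilon_n)^2\le\|\pi_n\|_{\mu_0}^2\le e^{4\eta}.$$

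Comparing consecutive $n$ gives $|\epsilon_n|+|t_n-1|\le C\sqrt\eta$.

## APPENDIX B: ESTIMATE FOR DISCRETE DISORDER

### *Growth inside the disc*

For $|z|<1$, $M_{n+1}$ is a diagonal element of the resolvent of the half-chain starting at site $n+1$. The spectrum of this half-chain lies in $[-2,2]$, so the resolvent has norm at most $|z|(1-|z|)^{-2}$.

The Hamiltonians of two realizations differ in norm by at most $D$. The resolvent identity and (8) give

$$|u_n-\tilde u_n|\le2D(1-|z|)^{-4},$$

with an extra factor $|z|$ if $\epsilon_n=\tilde\epsilon_n$. Moreover,

$$f_n-\tilde f_n=(u_n-\tilde u_n)\frac{(1+zf_n)(1+z\tilde f_n)}{1-z^2}.$$

If $d_j=0$ there is nothing to prove. Otherwise put $g=G_j/d_j$ for odd $j$ and $g=G_j/(zd_j)$ for even $j$. Then

$$g(0)=1,\qquad|g(z)|\le B(1-|z|)^{-5},\qquad B=8D/\delta\ge1.$$

### *Lower bound on an arc*

This step is a harmonic measure argument in the spirit of [15]. Rotate the arc corresponding to $W$ to $I=\{e^{i\varphi}:|\varphi|<\vartheta\}$, where $\vartheta=\pi w/2$. Let $h(z)$ be the harmonic measure of $I$ in the disc, and put $R(z)=(1-ze^{i\vartheta})(1-ze^{-i\vartheta})$. Then

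$$h(0)=\frac w2,\qquad\sin\pi h(z)=\frac{(1-|z|^2)\sin\vartheta}{|R(z)|}.$$

The lens $\Omega=\{h>w/4\}$ contains $0$. On its inner boundary, $|R|=(1-|z|^2)\sin\vartheta/\sin(\vartheta/2)\le4(1-|z|)$. The function $gR^5/(4^5B)$ is therefore bounded by one on that boundary and by $|g|$ on $I$.

Let $\omega$ be the harmonic measure of $\Omega$ seen from $0$. On $I$ it is dominated by $d\varphi/2\pi$, and its mass there is

$$\kappa=\frac{w/4}{1-w/4}\ge\frac w4.$$

Subharmonicity, followed by concavity of the logarithm, gives

$$-2\ln(4^5B)\le\int_I\ln|g|^2\,d\omega\le\kappa\ln\Big(\frac2{|I|}\int_I|g|^2\,d\varphi\Big).$$

The mean of $|g|^2$ over $I$ is thus at least $\frac12(2^{13}D/\delta)^{-8/w}$, as required.

## APPENDIX C: LOCALIZATION LENGTH OF THE TWO-BLOCK CHAIN

At each junction between steps, describe a real solution by a complex amplitude $\zeta$, with $\psi_n=\operatorname{Re}\zeta$ and $\psi_{n-1}=\operatorname{Re}(\zeta/z)$. An empty site multiplies $\zeta$ by $z=e^{ik}$. The block acts as

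$$\zeta\mapsto\alpha\zeta+\beta\bar\zeta,\qquad|\alpha|^{-2}=1-\rho^2,\qquad|\beta/\alpha|=\rho.$$

Let $\zeta_j$ be the amplitude entering the $j$-th block, and let $\ell_j$ be the number of empty sites after that block. The variable $y_j=\beta\bar\zeta_j/(\alpha\zeta_j)$ has modulus $\rho$, and

$$\ln\Big|\frac{\zeta_{j+1}}{\zeta_j}\Big|=-\tfrac12\ln(1-\rho^2)+\ln|1+y_j|,\qquad y_{j+1}=z^{-2\ell_j}\,\frac{\bar\alpha}{\alpha}\,\frac{1+\bar y_j}{1+y_j}\,y_j.$$

The gap $\ell_j$ is geometrically distributed and independent of $y_j$. Therefore

$$\chi_m\equiv|\langle z^{2m\ell_j}\rangle|=\frac p{|1-(1-p)z^{2m}|}\le\min\Big\{1,\frac p{|\sin mk|}\Big\}.$$

Take $\zeta_1$ uniformly distributed on the unit circle. Then $\langle y_1\rangle=\langle y_1^2\rangle=0$. Also, $\langle\ln|\zeta_{j+1}|\rangle$ equals $\frac12\langle-\ln\mathcal T\rangle$ for the first $j$ blocks, so it grows as $j/(\nu\lambda)$.

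For $\rho\le\frac12$ the recursion gives

$$|\langle y_{j+1}\rangle|\le\chi_1\big(|\langle y_j\rangle|+4\rho^2\big),\qquad|\langle y_{j+1}^2\rangle|\le\chi_2\rho^2.$$

If $2p\le\sin k$, then $\chi_1\le\frac12$, and induction gives $|\langle y_j\rangle|\le8\chi_1\rho^2$. Finally,

$$\ln|1+y|=\operatorname{Re}(y-y^2/2)+O(\rho^3).$$

The mean growth per block is thus $\frac12\rho^2\big(1+O(\rho+\chi_1+\chi_2)\big)$. Since $\sin k\geq\frac12|\sin 2k|$, this proves (18).
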